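\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\st}{\mathrm{start}}
\newcommand{\en}{\mathrm{end}}

\title{The Approximability of Coloring Oriented Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An \emph{oriented interval graph} is a mixed graph defined by intervals that point left or right. Two overlapping intervals that point the same way are joined by an arc, and any other two intersecting intervals are joined by an edge. In a \emph{coloring}, the ends of an edge get different colors and colors increase along arcs. Gutowski et al.~[GD 2022] introduced these graphs because coloring them is the problem of assigning edges to tracks in a layered orthogonal graph drawing. They obtained a $2$-approximation by coloring the two orientations separately. Optimal coloring was later shown to be NP-hard, but no better ratio has been found and no approximation scheme has been ruled out.

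  In this paper, we show that the ratio~$2$ is optimal. For every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of an oriented interval graph within $2-\varepsilon$, even if the intervals are given. Unless NP has quasi-polynomial-time algorithms, even the ratio $2-(\log n)^{-\alpha}$ cannot be achieved for any $\alpha<1/4$. The proof is elementary and does not use the PCP theorem. It increases the gap in small steps, using the hard instances of one step as clocks that enforce release times and deadlines in the next.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{mixed graph} $G$ has undirected \emph{edges} as well as directed \emph{arcs}. A \emph{coloring} of~$G$ with $h$ colors is a map $f\colon V(G)\to\{1,\dots,h\}$ such that $f(u)\ne f(v)$ for every edge $\{u,v\}$ and $f(u)<f(v)$ for every arc $(u,v)$. The least possible $h$ is the \emph{chromatic number} $\chi(G)$. Such colorings model schedules that are subject to both conflicts and precedence constraints~\cite{HKW97,Sotskov20}.

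Gutowski, Mittelst\"adt, Rutter, Spoerhase, Wolff, and Zink~\cite{GMRSWZ22} defined a mixed graph on any set of intervals in which each interval is oriented to the left or to the right. If two intervals overlap and have the same orientation, then they are joined by an arc in the direction of that orientation. If they are nested, or if they overlap and have opposite orientations, then they are joined by an edge. The resulting graphs are called \emph{bidirectional} or \emph{oriented interval graphs}. Recently, Bachmann, Fiala, M\"unch, Rutter, Stumpf, and Wolff~\cite{BFMRSW26} studied the structure of their representations. They showed how to find a representation in linear time if the orientations are prescribed or if the nested pairs are prescribed.

The class owes its definition to a coloring problem from graph drawing~\cite{ZWBW22,GMRSWZ22}. In the last phase of the Sugiyama framework~\cite{STT81}, edges must be routed from given points on one horizontal layer to given points on the next. In an orthogonal drawing, each edge consists of a vertical, a horizontal, and another vertical piece, and the horizontal pieces are placed on \emph{tracks} between the layers. Pieces on the same track must be disjoint, and no two edges may cross twice. The horizontal pieces form a set of oriented intervals, every such set arises in this way, and the valid track assignments are exactly the colorings of its mixed graph. Thus, the chromatic number determines how far apart the layers must be.

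If all intervals have the same orientation, then a greedy algorithm finds an optimal coloring~\cite{GMRSWZ22}. In general, let $G^L$ and $G^R$ be the subgraphs induced by the left- and the right-oriented intervals. Coloring them with disjoint ranges of colors takes $\chi(G^L)+\chi(G^R)\le 2\chi(G)$ colors. This algorithm never lets the two orientations share a track, so one may expect that it can be improved. Gutowski, Junosza-Szaniawski, Klesen, Rz\k{a}\.zewski, Wolff, and Zink~\cite{GJKRWZ23} proved that computing $\chi(G)$ exactly is NP-hard, and they left open whether a ratio below~$2$ is possible. To our knowledge, not even a polynomial-time approximation scheme has been excluded.

\paragraph{Our Contribution.}
We determine the approximability of the problem. It is hard to tell whether the two orientations can share almost all of their tracks or almost none.

\begin{theorem}
  \label{thm:main}
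  Let $0<\varepsilon<1$. Given an oriented interval representation of a mixed graph~$G$ and an integer~$h$, it is NP-hard to distinguish between $\chi(G)\le h$ and $\chi(G)>(2-\varepsilon)h$. This holds even if $\chi(G^L)\le h$ and $\chi(G^R)\le h$.
\end{theorem}

Hence, unless $\mathrm{P}=\mathrm{NP}$, the best constant ratio for coloring oriented interval graphs, and for minimizing the number of tracks, is exactly~$2$. The same is true in the two input models of Bachmann et al., since a representation determines the orientations and the nested pairs, and their algorithms recover a representation from either. Allowing a large additive error does not help.

\begin{corollary}
  \label{cor:additive}
  Let $0<\varepsilon<1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm colors every $n$-vertex oriented interval graph~$G$, given with a representation, with at most $(2-\varepsilon)\chi(G)+n^{1-\varepsilon}$ colors.
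\end{corollary}

Under a stronger assumption, we can let $\varepsilon$ tend to zero.

\begin{theorem}
  \label{thm:quasi}
  Let $0<\alpha<1/4$. Unless every problem in NP can be solved in quasi-polynomial time, there is no polynomial-time $(2-(\log n)^{-\alpha})$-approximation algorithm for coloring $n$-vertex oriented interval graphs, even if a representation is given.
\end{theorem}

We view colors as time and intervals as jobs. In Section~\ref{sec:networks}, we show how to connect gadgets by precedence constraints. In Section~\ref{sec:timed}, we pretend that jobs can be given release times and deadlines. We encode a formula by jobs that can be scheduled if the formula is satisfiable, and that otherwise cannot be scheduled even if all release times and deadlines are multiplied by a factor~$\gamma$ close to~$2$.

The main difficulty is to enforce these release times and deadlines. The usual way to keep a job from starting before time~$\tau$ is to put a chain of length~$\tau$ in front of it. We need a gadget that takes time~$\tau$ if the formula is satisfiable and time about~$\gamma\tau$ if it is not, and such a gadget already has gap~$\gamma$. In Section~\ref{sec:amplification}, we turn this circularity into an induction. From any instance with gap~$\gamma$ we build a \emph{clock} with the desired behavior, and the clock keeps working when the schedule is slightly longer than $\gamma$ times the intended length. This yields an instance with gap $\gamma+\Omega(\varepsilon^4)$ as long as $\gamma\le 2-\varepsilon$.

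Enlarging a gap by composing instances is a classical idea; see Garey and Johnson~\cite{GJ76} for coloring and Karger, Motwani, and Ramkumar~\cite{KMR97} for longest paths. Encoding a truth value by the order of two conflicting jobs is also standard~\cite{WHHHLSS97,GJKRWZ23}. Strong inapproximability results are known for scheduling with arbitrary precedence constraints~\cite{Svensson11,GRT26}. They do not apply here, because our arcs are dictated by the geometry and each orientation alone is easy to color.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Oriented Interval Representations.}
We use the terminology of~\cite{BFMRSW26}. Let $\I$ be a finite set of closed intervals with pairwise distinct endpoints, and let $\varphi\colon\I\to\{-1,+1\}$. An interval $v$ is \emph{right-oriented} if $\varphi(v)=+1$ and \emph{left-oriented} otherwise. We abbreviate the two orientations by $+$ and~$-$. Intervals $u=[l_u,r_u]$ and $v=[l_v,r_v]$ with $l_u<l_v<r_u<r_v$ are said to \emph{overlap}. The mixed graph \emph{represented} by $(\I,\varphi)$ has vertex set~$\I$. For overlapping $u$ and $v$ as above, it has the arc $(u,v)$ if both are right-oriented and the arc $(v,u)$ if both are left-oriented. All other pairs of intersecting intervals form edges. The arcs do not form directed cycles. Only the order of the endpoints matters, so we can always renumber them by $1,\dots,2|\I|$.

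\paragraph{Weighted Instances and Schedules.}
An \emph{instance} $X=(\I,\varphi,w)$ consists of a non-empty oriented interval representation and a rational \emph{weight} $w(v)\ge0$ for every $v\in\I$. We write $|X|=|\I|$. For an integer $a\ge0$, the instance $aX$ arises from~$X$ by multiplying all weights by~$a$. To keep time and space apart, we call a bounded closed interval of time a \emph{window}. A window may be a single point.

\begin{definition}
  A \emph{schedule} of $X$ assigns to every $v\in\I$ a non-empty finite union $S(v)$ of windows that has measure $w(v)$, such that
  \begin{itemize}
    \item if $u\ne v$ intersect, then $S(u)\cap S(v)$ has measure zero, and
    \item if $(u,v)$ is an arc, then $\max S(u)\le\min S(v)$.
  \end{itemize}
\end{definition}

We say that $v$ \emph{starts} at $\min S(v)$ and \emph{ends} at $\max S(v)$. A schedule is \emph{in} $[0,T]$ if all sets $S(v)$ are contained in $[0,T]$. Its \emph{span} is the length of the shortest window that contains all these sets. It is \emph{$k$-discrete} if the endpoints of all its windows are multiples of~$1/k$. Intervals of weight zero take no time; they only pass on precedence constraints.

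\paragraph{Planar Monotone Formulas.}
In this paper, a \emph{formula} $\Phi$ is a CNF formula in which each clause has at most three literals, which are either all positive or all negative. It comes with a drawing of the following kind. The variables are disjoint segments on the $x$-axis. Each clause is a horizontal segment with a vertical \emph{leg} to each of its variables. Positive clauses lie above the axis, negative clauses lie below it, and clauses on the same side are disjoint, including their legs. We write $|\Phi|$ for the total number of variables and clauses.

\begin{proposition}[de Berg and Khosravi~\cite{BK12}]
  \label{prop:sat}
  It is NP-complete to decide whether such a formula, given with its drawing, is satisfiable.
\end{proposition}

\paragraph{Gap Instances.}
Our induction maintains an instance of the following type.

\begin{definition}
  Let $k\ge1$ be an integer and let $\gamma\ge1$. An instance $X$ with weights in $\{0,1/k,2/k,\dots,1\}$ is a \emph{$(k,\gamma)$-instance for~$\Phi$} if the following hold.
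  \begin{itemize}
    \item If $\Phi$ is satisfiable, then $X$ has a $k$-discrete schedule in $[0,1]$.
    \item If $\Phi$ is unsatisfiable, then every schedule of $X$ has span at least~$\gamma$.
  \end{itemize}
\end{definition}

A single interval of weight~$1$ is a $(1,1)$-instance for every formula. Let $X$ be a $(k,\gamma)$-instance and let $a\ge0$ be an integer. By scaling time, $aX$ has a $k$-discrete schedule in $[0,a]$ in the first case, and all its schedules have span at least~$\gamma a$ in the second case.

\section{Networks of Instances}
\label{sec:networks}

In this section, we describe how to combine instances. Right-oriented intervals can carry precedence constraints from left to right, and left-oriented intervals can carry them from right to left. Constraints of opposite directions do not interfere.

\begin{definition}
  A \emph{network} consists of a sequence of instances, called \emph{blocks} and arranged from left to right, and a set of \emph{links}. A link is an ordered pair $(A,B)$ of distinct blocks. Its \emph{orientation} is $+$ if $A$ is to the left of~$B$, and $-$ otherwise. Two links \emph{cross} if they have four distinct ends and these ends alternate in the sequence. We require that no two links of the same orientation cross.

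  A \emph{schedule} of a network consists of a schedule of every block~$B$ and two windows $[\st^o(B),\en^o(B)]$, one for each $o\in\{+,-\}$, such that
  \begin{itemize}
    \item $S(v)\subseteq[\st^o(B),\en^o(B)]$ for every interval $v$ of $B$ with orientation~$o$, and
    \item $\en^o(A)\le\st^o(B)$ for every link $(A,B)$ with orientation~$o$.
  \end{itemize}
\end{definition}

When we say that a schedule of a network is in $[0,T]$ or is $k$-discrete, this also refers to the two windows of each block.

\begin{lemma}
  \label{lem:realize}
  Given a network with $q$ blocks, $\ell$ links, and $n$ intervals in total, we can compute in polynomial time an instance~$Y$ that consists of these $n$ intervals and $2n+O(q+\ell)$ intervals of weight zero, such that the following hold for all $T$ and~$k$.
  \begin{enumerate}
    \item[(a)] If $Y$ has a schedule in $[0,T]$, then so does the network.
    \item[(b)] If the network has a $k$-discrete schedule in $[0,T]$, then so does~$Y$.
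  \end{enumerate}
\end{lemma}

\begin{proof}
  By adding isolated intervals of weight zero, we may assume that every block has intervals of both orientations. Place the blocks in their order in disjoint ranges of the real line. We describe the new right-oriented intervals and their analysis. The left-oriented ones are symmetric. The two orientations can be treated separately, since all new intervals have weight zero and arcs only join intervals of equal orientation.

  For every block~$B$, add a short interval $a_B$ just to the left of its range and a short interval $b_B$ just to the right of it. Let $u$ and $v$ be disjoint right-oriented intervals with $u$ to the left of~$v$. A \emph{wire} from $u$ to~$v$ is a right-oriented interval~$z$ whose left endpoint lies in the interior of the right half of~$u$ and whose right endpoint lies in the interior of the left half of~$v$. It creates the arcs $(u,z)$ and $(z,v)$. For every right-oriented interval $v$ of~$B$, add a wire from $a_B$ to~$v$ and a wire from $v$ to~$b_B$. For every link $(A,B)$ of orientation~$+$, add a \emph{link wire} from $b_A$ to~$a_B$. We choose the endpoints such that link wires with a common tail or a common head are nested. Since the links do not cross, any two link wires are then nested or disjoint.

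  For (a), let $\st^+(B)=\max S(a_B)$ and $\en^+(B)=\min S(b_B)$. The arcs created by the wires yield both conditions on a schedule of the network.

  For (b), we must account for all arcs, including unintended ones. Let the \emph{entry group} of~$B$ consist of $a_B$ and the wires from~$a_B$, and let the \emph{exit group} consist of $b_B$ and the wires to~$b_B$. Assign the single point $\st^+(B)$ to the entry group. Assign the single point $\en^+(B)$ to the exit group and to all link wires from~$b_B$.

  Arcs within a group are respected. The left endpoints in the entry group precede all left endpoints in~$B$ and in the exit group. The right endpoints in the exit group follow all right endpoints in~$B$. Hence, every arc between two of these three sets goes forward in the order entry group,~$B$, exit group, and is respected. The wire of a link $(A,B)$ overlaps $b_A$ and~$a_B$, and these two arcs are respected because $\en^+(A)\le\st^+(B)$. This wire overlaps no other right-oriented interval: it misses the rest of $A$, $B$, and their groups; it contains or misses each other block along with its groups; and it overlaps no link wire. There are no further arcs.
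\end{proof}

We will use two symmetries. Both reflect the real line, that is, they reverse the order of the blocks and mirror every block.
\begin{itemize}
  \item \emph{Swapping sides.} Reflect, reverse the orientation of every interval, and keep the links. This preserves all arcs and flips the orientation of every link. The schedules remain the same, with the roles of $+$ and $-$ exchanged.
  \item \emph{Reversing time.} Reflect, keep the orientation of every interval, and replace every link $(A,B)$ by $(B,A)$. This reverses all arcs and preserves the orientation of every link. The schedules in $[0,T]$ of the two networks correspond to each other via $t\mapsto T-t$.
\end{itemize}

\section{Prescribed Release Times and Deadlines}
\label{sec:timed}

In this section, we encode a formula~$\Phi$ by a network~$\N$ in which some intervals carry release times and deadlines. From now on, $p\ge4$ is an integer that controls the precision, and $\gamma$ is a number with
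\begin{equation}
  \label{eq:gamma}
  1\le\gamma\le2-4/p.
\end{equation}
The network depends on $\Phi$ and~$p$, but not on~$\gamma$.

\subsection{Constructing the Network}

All blocks of $\N$ are \emph{machines}. A machine has a window $[s,t]$, called its \emph{frame}, whose length is a positive multiple of~$p$. It consists of two intersecting intervals of opposite orientations, called its \emph{jobs}, each of weight $(1-1/p)(t-s)$. Thus, one job fits into the frame with a little room to spare, whereas both jobs together need almost twice its length. A job may be marked as having a \emph{release time}, a \emph{deadline}, or both. The release time is always~$s$ and the deadline is always~$t$. A link of orientation~$o$ forces the job of orientation~$o$ in its tail, the \emph{sender}, to precede the job of orientation~$o$ in its head, the \emph{receiver}.

We build $\N$ in two steps. First, we create large machines that mimic the formula. Then we subdivide the links between them by small machines.

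\paragraph{Large Machines.}
A \emph{large machine} of \emph{level} $j\in\{0,1,2,3\}$ has the frame $[s_j,s_j+2p^2]$, where $s_j=3(j+1)p^3$. Its jobs have weight $W=2p^2-2p$.

For every variable, create a \emph{variable machine} of level~$0$. Both its jobs have a release time. For every leg, create a \emph{leg machine}. Its level is the position of the leg within its clause, counted from the left in a positive clause and from the right in a negative clause. In a positive clause, we call the right-oriented job of a leg machine its \emph{clause job} and the left-oriented job its \emph{literal job}. In a negative clause, the names are exchanged. Every literal job has a deadline. In every clause, the clause job of level~$1$ has a release time and the clause job of the highest level has a deadline.

We arrange the machines variable by variable, in the order of the drawing. For each variable~$x$, we first place the machines of its positive legs in their left-to-right order, then the machine of~$x$, and then the machines of its negative legs in their left-to-right order. We add a link from the machine of~$x$ to the machine of each of its legs; the receivers of these links are the literal jobs. In every clause, we add a link from each leg machine to the leg machine of the next level; these links join clause jobs. See Figure~\ref{fig:formula}.

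\begin{figure}[t]
  \centering
  \begin{tikzpicture}[x=1.5cm,>=stealth,
      leg/.style={draw,circle,minimum size=6mm,inner sep=0pt},
      var/.style={draw,rectangle,minimum size=6mm,inner sep=0pt}]
    \node[leg] (xp) at (0,0) {$1$};
    \node[var] (x)  at (1,0) {$x$};
    \node[leg] (xn) at (2,0) {$2$};
    \node[leg] (yp) at (3,0) {$2$};
    \node[var] (y)  at (4,0) {$y$};
    \node[leg] (zp) at (5,0) {$3$};
    \node[var] (z)  at (6,0) {$z$};
    \node[leg] (zn) at (7,0) {$1$};
    \draw[->,very thick] (xp) to[bend left=45] (yp);
    \draw[->,very thick] (yp) to[bend left=45] (zp);
    \draw[->,very thick] (zn) to[bend left=35] (xn);
    \draw[->] (x) to[bend left=30] (xp);
    \draw[->] (x) to[bend left=30] (xn);
    \draw[->] (y) to[bend left=30] (yp);
    \draw[->] (z) to[bend left=30] (zp);
    \draw[->] (z) to[bend left=30] (zn);
  \end{tikzpicture}
  \caption{The large machines for $(x\vee y\vee z)\wedge(\neg x\vee\neg z)$. Leg machines are round and labeled with their levels. Links of orientation $+$ are drawn above the machines, links of orientation $-$ below. Links between clause jobs are bold.}
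  \label{fig:formula}
\end{figure}

We check that no two links of orientation~$+$ cross; orientation~$-$ is symmetric. Two links of the same positive clause share an end. Links of different positive clauses correspond to disjoint curves in the upper half-plane with ends on the $x$-axis, so their ends do not alternate. The remaining links of orientation~$+$ lead from a variable machine to the machines of its negative legs. These machines follow the variable machine immediately, and no other link of orientation~$+$ is incident to any of them.

\paragraph{Small Machines.}
Let $(A,B)$ be one of the above links and let $o$ be its orientation. Let $t$ be the end of the frame of~$A$, and let $s'$ be the start of the frame of~$B$. Since $B$ has a higher level than~$A$, the number $m=(s'-t)/p$ is an integer with $2p^2\le m\le 9p^2$. We replace the link by a \emph{relay}, that is, by a path $A,M_1,\dots,M_m,B$ of links of orientation~$o$. Here, $M_i$ is a new \emph{small machine} with frame $[t+(i-1)p,\;t+ip]$, so its jobs have weight $p-1$. Its job of orientation~$o$ is called its \emph{runner}. Its other job is called its \emph{blocker} and has both a release time and a deadline.

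We insert $M_1,\dots,M_m$ consecutively next to~$B$, on the side that faces~$A$. Links between neighboring blocks cross nothing. A link of orientation~$o$ that crosses $(A,M_1)$ would either have crossed $(A,B)$ or be a second link of orientation~$o$ with head~$B$. There is no such link, so we still have a network.

This completes the construction of~$\N$. It has $O(p^2|\Phi|)$ machines and links. With $H=13p^3$, all frames have integer endpoints and lie in $[1,H-1]$.

\subsection{Scheduling the Network}

The runners of a relay are slightly faster than the sequence of frames. If they start ahead of the blockers, then they build up a large lead. If they start far behind, then they almost catch up. This gives the schedule for satisfiable formulas.

\begin{lemma}
  \label{lem:yes}
  If $\Phi$ is satisfiable, then $\N$ has a $1$-discrete schedule in $[0,H]$ in which no job starts before its release time or ends after its deadline.
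\end{lemma}

\begin{proof}
  We run every job in a single window, which also serves as the window of its machine for that orientation. In a large machine with frame $[s,t]$, we use three slots of length~$W$:
  \[
    \text{\emph{early} } [s+p-W,\;s+p],\qquad
    \text{\emph{middle} } [s+p,\;t-p],\qquad
    \text{\emph{late} } [t-p,\;t-p+W].
  \]
  They lie in $[0,H]$. Only the early slot violates a release time, and only the late slot violates a deadline.

  We first show that a relay can be scheduled unless its sender is late and its receiver is early. Let $t$, $s'$, and $m$ be as in the construction. Run each blocker at the beginning of its frame.

  If the sender is not late, then it ends by time $t-p$. Run the runners back to back from time $t-p$ on. The $i$-th runner ends at $t-p+i(p-1)\le t+(i-1)p$, that is, before its frame. The last runner ends at $s'-p-m\le s'+p-W$, so the receiver may use any slot.

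  If the sender is late, then run the runners back to back such that the last one starts at~$s'$. The $i$-th runner starts at $s'-(m-i)(p-1)=t+ip+(m-i)$, that is, after its frame. The first runner starts at $t+p+m-1\ge t-p+W$, hence after the sender. The last runner ends at $s'+p-1$, so the receiver may use the middle or the late slot.

  It remains to choose the slots. Fix a satisfying assignment. In the machine of a true variable, the left-oriented job takes the middle slot and the right-oriented job takes the late slot. For a false variable, we do the opposite. Thus, the relay to the leg of a true literal always has its sender in the middle slot. In every clause, select one leg whose literal is true. Its literal job takes the early slot and its clause job takes the middle slot. All other literal jobs of the clause take the middle slot. The clause jobs of lower level than the selected leg take the late slot, and those of higher level take the early slot.

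  The two jobs of every large machine now have different slots. No job with a release time is early, no job with a deadline is late, and no relay leads from a late job to an early job.
\end{proof}

For the converse, we stretch all release times and deadlines by the factor~$\gamma$ and allow a small error. A schedule of~$\N$ is \emph{$\gamma$-relaxed} if every job with release time~$s$ starts no earlier than $\gamma s-1/2$ and every job with deadline~$t$ ends no later than $\gamma t+1/2$. Even then, a runner that is behind cannot overtake a blocker.

\begin{lemma}
  \label{lem:no}
  If $\N$ has a $\gamma$-relaxed schedule, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
  Consider any job of a machine with frame $[s,t]$. Call it \emph{held} if it starts no earlier than $\gamma s-1/2$, and \emph{overdue} if it ends later than $\gamma t+1/2$. Jobs with a release time are held, and jobs with a deadline are not overdue. By~\eqref{eq:gamma} and since $t-s\ge p$, the total weight of the two jobs is
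  \[
    (2-2/p)(t-s)\;\ge\;\gamma(t-s)+2(t-s)/p\;>\;\gamma(t-s)+1 .
  \]
  So they do not both fit into $[\gamma s-1/2,\gamma t+1/2]$. In other words:
  \begin{equation}
    \label{eq:machine}
    \text{If both jobs of a machine are held, then one of them is overdue.}
  \end{equation}

  Along a relay, every frame starts where the previous frame ends. Hence, the successor of an overdue job is held. A blocker is held and not overdue, so by~\eqref{eq:machine} a held runner is overdue. By induction, if the sender of a relay is overdue, then its receiver is held.

  By~\eqref{eq:machine}, every variable machine has an overdue job. Set a variable to false if its left-oriented job is overdue, and to true otherwise. Then the relay to the leg of any false literal has an overdue sender, so the literal job of this leg is held. It is not overdue, as it has a deadline. By~\eqref{eq:machine}, if the clause job of such a leg is held, then it is overdue.

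  Suppose that all literals of some clause are false. Its first clause job has a release time, so it is held and therefore overdue. Then the next clause job is held and therefore overdue, and so on. Thus, the last clause job is overdue, although it has a deadline. This contradiction shows that the assignment satisfies~$\Phi$.
\end{proof}

\section{Gap Amplification}
\label{sec:amplification}

In this section, we prove our main results. We first turn a $(k,\gamma)$-instance into clocks. Then we replace the release times and deadlines of~$\N$ by clocks, which increases the gap. Finally, we iterate this step and remove the weights. We set $K=4pH=52p^4$.

\subsection{Building a Clock}

Let $X$ be a $(k,\gamma)$-instance for~$\Phi$, where $\gamma$ satisfies~\eqref{eq:gamma}. It is tempting to use $\tau X$ as a clock for time~$\tau$. If $\Phi$ is unsatisfiable, then some interval of $\tau X$ ends at time $\gamma\tau$ or later. However, a link only sees the intervals of one orientation, and a schedule may run all of these first. We need to make a prescribed orientation end late.

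To \emph{cover} an instance means to add one interval that contains all its intervals. The new interval is adjacent to all others and is not incident to any arc.

\begin{lemma}
  \label{lem:cover}
  Let $a\ge0$ be an integer, and let $B$ be the instance $aX$ covered by an interval~$z$ of weight~$b$. If $\Phi$ is unsatisfiable, then every schedule of~$B$ has span at least $\gamma a+b$.
\end{lemma}

\begin{proof}
  Take a schedule of span~$L$ and cut $S(z)$ out of the time axis. That is, map each time~$t$ to $t$ minus the measure of $S(z)\cap(-\infty,t]$. This map is non-decreasing, and every other set $S(v)$ meets $S(z)$ in measure zero. We thus obtain a schedule of $aX$ of span at most $L-b$. Hence, $L-b\ge\gamma a$.
\end{proof}

\begin{lemma}
  \label{lem:clock}
  Let $\tau$ be an integer with $2p\le\tau\le K-2p$. We can construct a network with at most $2K$ blocks and at most $2K$ links, in which every block has $|X|+1$ intervals, all weights are multiples of $1/k$ and at most~$K$, and the rightmost block~$E$ has the following properties.
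  \begin{enumerate}
    \item[(a)] If $\Phi$ is satisfiable, then there is a $k$-discrete schedule in $[0,K]$ with $\en^+(E)=\tau$.
    \item[(b)] If $\Phi$ is unsatisfiable, then every schedule in $[0,\gamma K+1]$ has $\en^+(E)>\gamma(\tau-p)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $c=\tau-p$. For $i=p,p+1,\dots$, we define two blocks:
  \begin{itemize}
    \item $E_i$ is $(c-i)X$, covered by a right-oriented interval of weight $2i$, and
    \item $F_i$ is $(K-c-i-1)X$, covered by a left-oriented interval of weight $2i+1$.
  \end{itemize}
  We call the factor in front of~$X$ the \emph{multiplier} of the block. Arrange $E_p,F_p,E_{p+1},F_{p+1},\dots$ from right to left, up to and including the first block whose multiplier is zero. The multipliers of $E_p$ and $F_p$ are $\tau-2p$ and $K-\tau-1$. Both lie in $\{0,\dots,K-1\}$, and both drop by one when $i$ increases. So no multiplier in the sequence is negative, and there are at most $2K$ blocks. Whenever both ends exist, add the link $(E_i,F_i)$, which has orientation~$-$, and the link $(E_{i+1},F_i)$, which has orientation~$+$; see Figure~\ref{fig:clock}. All links join neighbors, so they do not cross. Let $E=E_p$.

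  \begin{figure}[t]
    \centering
    \begin{tikzpicture}[x=2.1cm,>=stealth,
        blk/.style={draw,rectangle,minimum width=11mm,minimum height=7mm}]
      \node (d) at (0,0) {$\cdots$};
      \node[blk] (f1) at (1,0) {$F_{p+1}$};
      \node[blk] (e1) at (2,0) {$E_{p+1}$};
      \node[blk] (f0) at (3,0) {$F_p$};
      \node[blk] (e0) at (4,0) {$E_p$};
      \node (m) at (5.1,0) {machine};
      \draw[->] (d) to[bend left=40] node[above] {$+$} (f1);
      \draw[->] (e1) to[bend left=40] node[below] {$-$} (f1);
      \draw[->] (e1) to[bend left=40] node[above] {$+$} (f0);
      \draw[->] (e0) to[bend left=40] node[below] {$-$} (f0);
      \draw[->,dashed] (e0) to[bend left=40] node[above] {$+$} (m);
    \end{tikzpicture}
    \caption{A clock that releases the right-oriented job of a machine.}
    \label{fig:clock}
  \end{figure}

  For (a), schedule the blocks as follows.
  \[
    \begin{array}{c|cccc}
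       & \text{copy of }X & \text{covering interval} & \text{window for }+ & \text{window for }- \\ \hline
      E_i & [0,\;c-i] & [c-i,\;c+i] & [0,\;c+i] & [0,\;c-i] \\
      F_i & [c+i+1,\;K] & [c-i,\;c+i+1] & [c+i+1,\;K] & [c-i,\;K]
    \end{array}
  \]
  These windows lie in $[0,K]$, because $c+p=\tau\le K$ and all multipliers are non-negative. In particular, all weights are at most~$K$. Every link is satisfied with equality, and $\en^+(E_p)=\tau$.

  For (b), consider a schedule in $[0,\gamma K+1]$. By~\eqref{eq:gamma}, we have $(2-\gamma)i\ge4$ for $i\ge p$. Hence, Lemma~\ref{lem:cover} yields
  \begin{align}
    \max\{\en^+(E_i),\en^-(E_i)\} &\ge \gamma(c-i)+2i>\gamma c, \label{eq:E}\\
    \min\{\st^+(F_i),\st^-(F_i)\} &\le \gamma K+1-\gamma(K-c-i-1)-(2i+1) \notag\\
      &=\gamma c+\gamma-(2-\gamma)i<\gamma c. \label{eq:F}
  \end{align}
  In the last block of the sequence, the multiplier is zero, so the covering interval alone accounts for the bound. That is, $\en^+(E_i)>\gamma c$ if the last block is~$E_i$, and $\st^-(F_i)<\gamma c$ if it is~$F_i$.

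  Now suppose that $\en^+(E_i)\le\gamma c$ for some~$i$. Then $E_i$ is not the last block. By~\eqref{eq:E} and the link $(E_i,F_i)$, we get
  \[
    \st^-(F_i)\ge\en^-(E_i)>\gamma c .
  \]
  So $F_i$ is not the last block either. By~\eqref{eq:F} and the link $(E_{i+1},F_i)$, we get
  \[
    \en^+(E_{i+1})\le\st^+(F_i)<\gamma c .
  \]
  The argument repeats with $i+1$, which is impossible in a finite sequence. Therefore, $\en^+(E_p)>\gamma c$.
\end{proof}

The symmetries of Section~\ref{sec:networks} give four kinds of clocks for every integer $\tau\in[2p,K-2p]$. The network of Lemma~\ref{lem:clock} is the \emph{release clock} for~$\tau$ of orientation~$+$. Reversing time in the release clock for $K-\tau$ gives the \emph{deadline clock} for~$\tau$ of orientation~$+$. Swapping sides gives the two clocks of orientation~$-$. In each clock, we call the image of~$E$ the \emph{terminal} and denote it by~$E$ again. It is the first or the last block.

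We apply (a) with the time reversal $t\mapsto K-t$, and (b) with $t\mapsto\gamma K+1-t$. Since $\gamma p+1\le2p$, the clocks of orientation~$o$ have the following properties.
\begin{equation}
  \label{eq:clocks}
  \begin{array}{l|cc}
     & \Phi\text{ satisfiable: some $k$-discrete} & \Phi\text{ unsatisfiable: every} \\
     & \text{schedule in $[0,K]$ has} & \text{schedule in $[0,\gamma K+1]$ has} \\ \hline
    \text{release clock} & \en^o(E)=\tau & \en^o(E)\ge\gamma\tau-2p \\
    \text{deadline clock} & \st^o(E)=\tau & \st^o(E)\le\gamma\tau+2p
  \end{array}
\end{equation}

\subsection{Increasing the Gap}

\begin{lemma}
  \label{lem:step}
  Let $X$ be a $(k,\gamma)$-instance for~$\Phi$ with $\gamma\le2-4/p$. In time polynomial in $p$, $|\Phi|$, $|X|$, and $\log k$, we can compute a $(kK,\gamma+1/K)$-instance $X'$ for~$\Phi$ with $|X'|=O(p^6\,|\Phi|\,|X|)$.
\end{lemma}

\begin{proof}
  Take the network $\N$ and multiply all its weights by~$4p$. For every job of orientation~$o$ with release time~$s$, add a release clock for $4ps$ of orientation~$o$, and a link from its terminal to the machine of the job. For every job of orientation~$o$ with deadline~$t$, add a deadline clock for $4pt$ of orientation~$o$, and a link from the machine of the job to its terminal. These clocks exist because $s,t\in[1,H-1]$ and $K=4pH$.

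  We insert the clocks one at a time, each as a run of consecutive blocks directly next to its machine. Release clocks of orientation~$+$ and deadline clocks of orientation~$-$ have their terminal at the right end, and we put them to the left of the machine. The other two kinds have their terminal at the left end, and we put them to the right. In each case, the new link has orientation~$o$ and, at the time of insertion, joins two neighbors. No old link has an end within the inserted run. Hence, no crossings arise. Let $\N'$ be the resulting network. It has no release times or deadlines, and it has $O(p^2|\Phi|K)$ blocks and links.

  Suppose that $\Phi$ is satisfiable. Stretch the schedule of Lemma~\ref{lem:yes} by the factor~$4p$, and let each window of a machine begin and end with its job. Schedule the clocks as in the first column of~\eqref{eq:clocks}. All new links are respected, so $\N'$ has a $k$-discrete schedule in $[0,K]$.

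  Suppose that $\Phi$ is unsatisfiable and that $\N'$ has a schedule in $[0,\gamma K+1]$. By the second column of~\eqref{eq:clocks}, a job that had release time~$s$ starts no earlier than $4p\gamma s-2p$, and a job that had deadline~$t$ ends no later than $4p\gamma t+2p$. Dividing all times by~$4p$ gives a $\gamma$-relaxed schedule of~$\N$. This contradicts Lemma~\ref{lem:no}.

  We obtain $X'$ by applying Lemma~\ref{lem:realize} to~$\N'$ and dividing all weights by~$K$.
\end{proof}

The gain $1/K$ depends only on~$p$. Therefore, the number of steps needed does not depend on the formula.

\begin{corollary}
  \label{cor:iterate}
  Given $\Phi$ and $p\ge4$, we can compute a $(k,2-4/p)$-instance~$X$ for~$\Phi$ such that $k$, $|X|$, and the running time are bounded by $(p|\Phi|)^{O(p^4)}$.
\end{corollary}

\begin{proof}
  Start with a single interval of weight~$1$, and apply Lemma~\ref{lem:step} until the gap is at least $2-4/p$. This takes at most $K=52p^4$ steps. Each step multiplies $k$ by~$K$ and the size by $O(p^6|\Phi|)$.
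\end{proof}

\subsection{Returning to Colorings}

It remains to replace weights by multiplicities.

\begin{lemma}
  \label{lem:unweight}
  Let $X$ be a $(k,\gamma)$-instance for~$\Phi$, and let $M$ be a positive multiple of~$k$. In time polynomial in $M$ and~$|X|$, we can compute an oriented interval representation of a mixed graph~$G$ with at most $M|X|$ vertices such that $\chi(G)\le M+|X|$ if $\Phi$ is satisfiable and $\chi(G)\ge\gamma M$ otherwise.
\end{lemma}

\begin{proof}
  Replace every interval $v$ by $\max\{1,Mw(v)\}$ pairwise nested copies that have the orientation of~$v$ and whose endpoints are very close to those of~$v$. The copies of~$v$ are pairwise joined by edges. A copy of~$u$ and a copy of $v\ne u$ are related in the same way as $u$ and~$v$.

  Suppose that $G$ has a coloring with $h$ colors. If $w(v)>0$, let $S(v)$ be the union of the windows $[j-1,j]$ over the colors~$j$ of the copies of~$v$. If $w(v)=0$, let $S(v)=\{j-1/2\}$, where $j$ is the color of its only copy. This is a schedule of $MX$ in $[0,h]$. Hence, $h\ge\gamma M$ if $\Phi$ is unsatisfiable.

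  If $\Phi$ is satisfiable, then $MX$ has a $1$-discrete schedule in $[0,M]$. We first assign real values to the vertices of~$G$. If $w(v)>0$, then $S(v)$ contains exactly $Mw(v)$ windows $[j-1,j]$ with integer~$j$, and we give the values $j-1/2$ to the copies of~$v$. For the other intervals, fix distinct numbers $\delta(v)\in(0,1/2)$ that increase along the arcs of~$X$. If $w(v)=0$, then its copy gets the value $\min S(v)+\delta(v)$.

  Adjacent vertices get different values. Consider an arc $(u,v)$ of~$X$ and the integer $t=\max S(u)\le\min S(v)$. The copies of~$u$ have values at most $t-1/2$ if $w(u)>0$, and at most $t+\delta(u)$ otherwise. The copies of~$v$ have values at least $t+1/2$ if $w(v)>0$, and at least $t+\delta(v)$ otherwise. So the values increase along arcs. There are at most $M+|X|$ different values, and replacing them by their ranks gives a coloring.
\end{proof}

Take $X$ from Corollary~\ref{cor:iterate}, let $M$ be a positive multiple of $kp|X|$, and let $h=M+|X|$. Then $h\le(1+1/p)M$. As $(2-6/p)(1+1/p)<2-4/p$, the graph $G$ of Lemma~\ref{lem:unweight} satisfies
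\begin{equation}
  \label{eq:gap}
  \chi(G)\le h\ \text{ if $\Phi$ is satisfiable,}\qquad
  \chi(G)>(2-6/p)\,h\ \text{ otherwise.}
\end{equation}
Together with Proposition~\ref{prop:sat}, this yields the three results from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $p=\lceil7/\varepsilon\rceil$ and $M=kp|X|$. Since $p$ is a constant, the reduction takes polynomial time, and~\eqref{eq:gap} gives the claimed gap.

  For the last statement, compute $\chi(G^L)$ and $\chi(G^R)$ in polynomial time~\cite{GMRSWZ22}. If one of them exceeds~$h$, then $\Phi$ is unsatisfiable. In this case, we output two intersecting intervals of opposite orientations and $h=1$ instead.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
  Choose $p=\lceil7/\varepsilon\rceil$ and $M=(kp|X|)^{\lceil1/\varepsilon\rceil}$. The reduction still takes polynomial time. The number $n$ of vertices of~$G$ satisfies $n^{1-\varepsilon}\le|X|\,M^{1-\varepsilon}\le M/p\le h/p$. If $\Phi$ is satisfiable, then an algorithm as in the statement uses at most $(2-\varepsilon+1/p)h\le(2-6/p)h$ colors. Otherwise, it must use more by~\eqref{eq:gap}.
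\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
  We may assume that $|\Phi|$ is sufficiently large. Choose $p=\lceil(\log|\Phi|)^{1/(1-4\alpha)}\rceil$ and $M=kp|X|$. The running time of the reduction and the number~$n$ of vertices of~$G$ are bounded by $(p|\Phi|)^{O(p^4)}$, which is quasi-polynomial in~$|\Phi|$. Since $p^{1-4\alpha}\ge\log|\Phi|$, we have
  \[
    (\log n)^{\alpha}=O\bigl(p^{4\alpha}(\log|\Phi|)^{\alpha}\bigr)=o(p).
  \]
  Hence, $2-(\log n)^{-\alpha}\le2-6/p$. By~\eqref{eq:gap}, an algorithm with this ratio decides whether $\Phi$ is satisfiable in quasi-polynomial time.
\end{proof}

\section{Concluding Remarks}
\label{sec:concluding}

We have shown that, unless $\mathrm{P}=\mathrm{NP}$, coloring the two orientations of an oriented interval graph separately achieves the best possible constant approximation ratio. For layered orthogonal drawings, this means that a better guarantee on the number of tracks requires restricted inputs or a more flexible routing model.

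Several questions remain. Theorem~\ref{thm:quasi} leaves room for a ratio of $2-(\log n)^{-O(1)}$, and we do not know whether such a ratio can be achieved. Our instances are deeply nested, so the proof says nothing about oriented proper interval graphs or about representations of bounded nesting depth. Finally, the containment interval graphs of Gutowski et al.~\cite{GJKRWZ23}, in which nested pairs form the arcs, also admit a $2$-approximation. Lemma~\ref{lem:realize} has no analogue for them, since no directed path joins two disjoint intervals, and we leave their approximability open.

\end{document}
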